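\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\T{{\sf T}}
\def\TS{{\bf T}}
\def\pn{{\sf p}}
\def\Res{{\rm Residue}}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Periods of linear algebraic cycles\\[1mm] by integration over a tube}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of the formula of Movasati and Villaflor for the periods of linear cycles in the Fermat variety. We write down a tube over the cycle and let its radius tend to zero. The pole becomes simple in the limit, and the remaining integral is evaluated in polar coordinates. The proof uses only the definition of the residue, and it also determines the sign. We then deduce, without a computer or a dimension count, the variational Hodge conjecture for complete intersection cycles and for sums of two linear cycles with small intersection.
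\end{abstract}

\section{Introduction}

Let $n=2k$ be even, let $d\geq 2$, and let $X^d_n\subset\P^{n+1}$ be the Fermat variety $x_0^d+\cdots+x_{n+1}^d=0$. Put $\zeta_{2d}=e^{\pi\sqrt{-1}/d}$. A permutation $b$ of $\{0,\ldots,n+1\}$ and integers $a_1,a_3,\ldots,a_{n+1}$ determine a linear cycle in $X^d_n$:
$$
\P^k_{a,b}:\quad x_{b_{2e}}=\zeta_{2d}^{1+2a_{2e+1}}x_{b_{2e+1}},\qquad e=0,\ldots,k.
$$
Throughout the text
$$
\sigma:=(k+1)(d-2),\qquad
\Omega:=\sum_{j=0}^{n+1}(-1)^jx_j\,dx_0\wedge\cdots\wedge\widehat{dx_j}\wedge\cdots\wedge dx_{n+1}.
$$
Our purpose is to give a direct proof of the following theorem of Movasati and Villaflor \cite[Theorem 1]{MV}.

\begin{theo}\label{periods}
Let $x^i=x_0^{i_0}\cdots x_{n+1}^{i_{n+1}}$ be a monomial of degree $\sigma$. If $i_{b_{2e}}+i_{b_{2e+1}}=d-2$ for all $e=0,\ldots,k$, then
$$
\frac{1}{(-2\pi\sqrt{-1})^{k}}\int_{\P^k_{a,b}}
\Res\left(\frac{x^i\,\Omega}{(x_0^d+\cdots+x_{n+1}^d)^{k+1}}\right)
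=\frac{{\rm sign}(b)}{d^{k+1}\,k!}\,
\zeta_{2d}^{\sum_{e=0}^{k}(i_{b_{2e}}+1)(1+2a_{2e+1})}.
$$
Otherwise the integral is zero.
\end{theo}

The residue is normalized in \S\ref{sec-res}. The formula printed in \cite{MV} differs from this one by the overall sign $(-1)^k$, see Remark \ref{sign}.

Let $\T\subset\C[x]_d$ be the set of equations of smooth hypersurfaces. Let $\check\T\subset\T$ correspond to those which contain two $k$-dimensional linear cycles meeting in a $\P^m$, where $\P^{-1}=\emptyset$. We write $Z_\infty$ for a section of a hypersurface by a $\P^{k+1}$, and $V_\delta$ for the Hodge locus of a cycle $\delta$, see \S\ref{sec-ivhs}. The principal application of Theorem \ref{periods} is the following.

\begin{theo}\label{two}
Assume $d\geq 3$ and $-1\le m<k-\frac{d}{d-2}$. Let $X\subset\P^{n+1}$ be any smooth hypersurface of degree $d$ containing $k$-dimensional linear cycles $L,L'$ with $L\cap L'=\P^m$, and let $Z=rL+r'L'$ with non-zero integers $r,r'$. Then $V_{[Z]}$ is smooth and reduced, and it is the branch of $\check\T$ obtained by deforming $(X,L,L')$. Thus the variational Hodge conjecture holds for $Z$. If $\check Z$ is an algebraic cycle with $[\check Z]=\beta[Z]+\gamma[Z_\infty]$, where $\beta,\gamma\in\Q$ and $\beta\neq0$, then no deformation of $(X,\check Z)$ leaves $\check\T$.
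\end{theo}

This contains \cite[Theorem 2]{MV}, which treats a general $X$ and a finite list of triples $(n,d,m)$, all satisfying our inequality, by computer. The full range is due to Villaflor \cite{Vi} for the Fermat variety and for a general $X$; for an arbitrary $X$ see Kloosterman \cite{K2}. In \S\ref{sec-ci} we also recover the result of \cite{MV} on complete intersection cycles.

The proof of Theorem \ref{periods} in \cite{MV} rests on a theorem of Carlson and Griffiths \cite{CG}, which represents the residue by a \v Cech cocycle. One pulls this cocycle back to $\P^k$, changes the covering, and applies a formula for the integral of a \v Cech class of top degree. Theorem \ref{periods} is also a special case of Villaflor's formula for complete intersections \cite{Vi}, and of the formula of Duque Franco and Villaflor for joins \cite{DV}. Favero and Kelly \cite{FK} obtain the class of a complete intersection from matrix factorizations. These three results are more general, and their proofs use the Carlson--Griffiths theorem or its toric version together with further \v Cech computations. (A route through the Sebastiani--Thom theorem is also indicated in \cite{DV}.)

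The proof in \S\ref{sec-proof} needs no \v Cech cohomology, Hodge filtration or Jacobian ring. It is based on one observation: when the $k+1$ coordinates normal to the cycle are multiplied by $\eps$, the numerator and the denominator of the form both acquire the factor $\eps^{k+1}$. The tools are classical. Tubes are due to Leray \cite{Le} and were applied to hypersurfaces by Griffiths \cite{Gr}. The direction of our tube is the one which turns the Cauchy--Fantappi\`e formula into the Bochner--Martinelli formula, see \cite{Le} and \cite[Chapter 5]{GH}. Sections \ref{sec-ivhs}--\ref{sec-two} concern only the applications. There we follow Dan \cite{Dan} and Kloosterman \cite{K1,K2} in the use of Macaulay's theorem, and we avoid counting dimensions by exhibiting a submersion onto the Hodge locus.

\section{The residue map}\label{sec-res}

Let $X\subset\P^{n+1}$ be a smooth hypersurface. The tube map is the composition
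$$
H_n(X)\cong H_{n+2}(\P^{n+1},\P^{n+1}\setminus X)\stackrel{\partial}{\longrightarrow}H_{n+1}(\P^{n+1}\setminus X).
$$
The first map is the Leray--Thom--Gysin isomorphism, whose inverse is transversal intersection with $X$. The residue is by definition the transpose of the tube map divided by $2\pi\sqrt{-1}$. In concrete terms, let $D$ be a smooth bundle of closed holomorphic discs in $\P^{n+1}$ over a compact oriented $n$-dimensional real submanifold $L\subset X$. Suppose that each disc meets $X$ transversally and only at its center, which is the corresponding point of $L$. Then for a closed $(n+1)$-form $\omega$ on $\P^{n+1}\setminus X$ we have
\begin{equation}\label{tube}
\int_L\Res(\omega)=\frac{1}{2\pi\sqrt{-1}}\int_{\partial D}\omega,
\end{equation}
where the boundary circles run counterclockwise. Algebraic cycles carry their complex orientation.

\section{Proof of Theorem \ref{periods}}\label{sec-proof}

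Let $f$ be the Fermat polynomial, $L=\P^k_{a,b}$ and $\omega=x^i\Omega/f^{k+1}$. Put $\xi_e=\zeta_{2d}^{1+2a_{2e+1}}$ and $j_e=i_{b_{2e}}+i_{b_{2e+1}}$. We use the linear coordinates $(u_0,y_0,\ldots,u_k,y_k)$ defined by
$$
x_{b_{2e}}=\xi_e\left(y_e-\frac{u_e}{d}\right),\qquad x_{b_{2e+1}}=y_e,
$$
so that $L=\{u=0\}$. Since $\xi_e^d=-1$,
$$
f=\sum_{e=0}^k\left(y_e^d-\left(y_e-\frac{u_e}{d}\right)^d\right)=\ell+O(\|u\|^2),\qquad
\ell:=\sum_{e=0}^ku_ey_e^{d-1}.
$$
A linear substitution multiplies $\Omega$ by its determinant. Hence, if $\Omega'$ is defined like $\Omega$ but with the new coordinates,
\begin{equation}\label{form}
\omega=C\,\frac{\big(y^j+O(\|u\|)\big)\,\Omega'}{\big(\ell+O(\|u\|^2)\big)^{k+1}},\qquad
C:=\frac{{\rm sign}(b)}{(-d)^{k+1}}\prod_{e=0}^k\xi_e^{\,i_{b_{2e}}+1}.
\end{equation}

\medskip\noindent{\it The tube.} For $\eps>0$ let
$$
D_\eps:=\left\{[u:y]\ \Big|\ u=t\,(\bar y_0^{\,d-1},\ldots,\bar y_k^{\,d-1})\hbox{ for some }t\in\C,\ \ \|u\|\leq\eps\|y\|\right\}.
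$$
Both conditions are preserved when $(u,y)$ is multiplied by a non-zero scalar. The map $[u:y]\mapsto[0:y]$ makes $D_\eps$ a smooth disc bundle over $L$, and $t$ is a holomorphic coordinate on each disc. On $D_\eps$ we have, uniformly for $\|y\|=1$,
$$
\ell=t\sum_{e=0}^k|y_e|^{2d-2},\qquad f=t\left(\sum_{e=0}^k|y_e|^{2d-2}+O(t)\right).
$$
So for small $\eps$ the only zero of $f$ on each disc is a simple zero at the center, and \eqref{tube} holds with $D=D_\eps$.

\medskip\noindent{\it The limit.} The map $[u:y]\mapsto[\eps u:y]$ takes $\partial D_1$ onto $\partial D_\eps$. It multiplies $\Omega'$ by $\eps^{k+1}$ and $\ell$ by $\eps$. By \eqref{form}, the pull-back of $\omega$ is therefore $C(y^j+O(\eps))\Omega'/(\ell+O(\eps))^{k+1}$. As $\eps\to0$ this converges uniformly on the compact manifold $\partial D_1$, on which $\ell$ has no zero. The left hand side of \eqref{tube} does not depend on $\eps$, and so
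\begin{equation}\label{limit}
\int_L\Res(\omega)=\frac{C}{2\pi\sqrt{-1}}\int_{\partial D_1}\frac{y^j\,\Omega'}{\ell^{k+1}}.
\end{equation}

\medskip\noindent{\it The integral.} We work in the chart $y_0=1$, which omits a subset of $\partial D_1$ of measure zero. Here $u_0=t$ and $u_e=t\bar y_e^{\,d-1}$, hence
$$
\Omega'=-du_0\wedge\bigwedge_{e=1}^k(du_e\wedge dy_e)
=-t^k\,dt\wedge\bigwedge_{e=1}^k\Big((d-1)\,\bar y_e^{\,d-2}\,d\bar y_e\wedge dy_e\Big).
$$
Thus $t$ enters the integrand of \eqref{limit} only through the factor $dt/t$. Over each point of $\C^k$ it runs once around a circle centered at $0$, and we get
\begin{equation}\label{affine}
\int_L\Res(\omega)=-C\int_{\C^k}
\frac{\bigwedge_{e=1}^k\big((d-1)\,y_e^{j_e}\,\bar y_e^{\,d-2}\,d\bar y_e\wedge dy_e\big)}
{\big(1+|y_1|^{2d-2}+\cdots+|y_k|^{2d-2}\big)^{k+1}}.
\end{equation}
This integral converges absolutely, because \eqref{limit} is the integral of a smooth form over a compact manifold. Integration over the angles $\theta_e=\arg y_e$ gives zero unless $j_1=\cdots=j_k=d-2$. In that case also $j_0=d-2$, since $\sum j_e=\sigma$. With $s_e=|y_e|^{2d-2}$, the $e$-th factor of the numerator is then $\sqrt{-1}\,ds_e\wedge d\theta_e$, and \eqref{affine} equals
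$$
-C\,(2\pi\sqrt{-1})^k\int_0^\infty\!\!\cdots\int_0^\infty\frac{ds_1\cdots ds_k}{(1+s_1+\cdots+s_k)^{k+1}}
=-C\,\frac{(2\pi\sqrt{-1})^k}{k!}.
$$
Substituting the value of $C$ finishes the proof. \qed

\begin{rem}\label{sign}
In the arXiv version of \cite{MV} the formula has $(2\pi\sqrt{-1})^k$ in place of $(-2\pi\sqrt{-1})^k$. The sign there depends on conventions for comparing \v Cech and de Rham cohomology. For instance, the Carlson--Griffiths constant is quoted with different signs in \cite[Theorem 3]{MV} and \cite[\S3.1]{FK}. With the topological definition \eqref{tube} the sign is the one found above, in agreement with the factor $-2\pi\sqrt{-1}$ in the join formula \cite[Theorem 3.1]{DV}. Multiplying the residue map by $(-1)^{k}$ gives exactly the formula printed in \cite{MV}.
\end{rem}

\section{Infinitesimal variation of Hodge structures}\label{sec-ivhs}

From now on $n\geq2$ and $\sigma\geq d$, that is, $d\geq2+\frac4n$. Let $f\in\T$ be arbitrary and $X=\{f=0\}$. For the applications we need two classical theorems, see \cite[Chapter 6]{Vo}.

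\begin{itemize}
\item (Griffiths) The residues of the forms $P\Omega/f^{q+1}$, with $P\in\C[x]_{(q+1)d-n-2}$, span the piece $F^{n-q}$ of the Hodge filtration of the primitive part of $H^n(X,\C)$.
\item (Macaulay) Let $h_0,\ldots,h_{n+1}$ be homogeneous polynomials of positive degree without a common zero in $\P^{n+1}$, and hence a regular sequence. Put $R=\C[x]/\langle h_0,\ldots,h_{n+1}\rangle$ and $\rho=\sum(\deg h_j-1)$. Then $R_l=0$ for $l>\rho$, $\dim R_\rho=1$, and the multiplication $R_l\times R_{\rho-l}\to R_\rho$ is a perfect pairing.
\end{itemize}

For $\delta\in H_n(X,\Q)$ we collect the periods in the linear form
$$
\pn_\delta:\C[x]_\sigma\to\C,\qquad \pn_\delta(P)=\int_\delta\Res\left(\frac{P\Omega}{f^{k+1}}\right).
$$
The primitive cohomology is the annihilator of $[Z_\infty]$, and it is spanned by $F^k$ and its complex conjugate. Since $\delta$ is real,
\begin{equation}\label{nonzero}
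\pn_\delta=0\quad\Longleftrightarrow\quad\delta\in\Q[Z_\infty].
\end{equation}
For $h\in\T$ near $f$, let $\delta_h$ be the parallel transport of $\delta$ to $\{h=0\}$, and consider the holomorphic functions
\begin{equation}\label{equations}
h\mapsto\int_{\delta_h}\Res\left(\frac{Q\Omega}{h^k}\right),\qquad Q\in\C[x]_{\sigma-d}.
\end{equation}
These are the periods of $F^{k+1}$. One calls $\delta$ a Hodge cycle if they vanish at $f$, as they do for an algebraic cycle. The Hodge locus $V_\delta$ is then the germ at $f$ of the analytic space, possibly non-reduced, which they define. In particular
\begin{equation}\label{same}
V_{\beta\delta+\gamma[Z_\infty]}=V_\delta\qquad(\beta,\gamma\in\Q,\ \beta\neq0).
\end{equation}
A tube over $\delta$ is also a tube over $\delta_h$ for $h$ near $f$. We can thus differentiate \eqref{equations} under the integral sign, and we obtain the Zariski tangent space
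\begin{equation}\label{tangent}
\TS_fV_\delta=\left\{G\in\C[x]_d\ \big|\ \pn_\delta(GQ)=0\hbox{ for all }Q\in\C[x]_{\sigma-d}\right\}.
\end{equation}

\begin{lemm}\label{submersion}
Let $\mu:(A,\alpha)\to(\T,f)$ be a holomorphic map from a germ of a manifold, with values in the underlying set of $V_\delta$. Then the image of $d\mu_\alpha$ is contained in $\TS_fV_\delta$. If it equals $\TS_fV_\delta$, then $V_\delta$ is smooth and reduced, and $\mu$ has a holomorphic section over $V_\delta$.
\end{lemm}

\begin{proof}
The first assertion is the chain rule. Choose a maximal set of functions \eqref{equations} with independent differentials at $f$. They define a germ of a manifold $N\supset V_\delta$ with tangent space $\TS_fV_\delta$. In the case of equality $\mu:A\to N$ is a submersion at $\alpha$, so it has a local section. Hence all the functions \eqref{equations} vanish on $N$, and $V_\delta=N$ as analytic spaces.
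\end{proof}

\section{Complete intersection algebraic cycles}\label{sec-ci}

The next theorem contains all the cases of \cite[Theorem 4]{MV}. In this generality it can be found in \cite{Dan,K1}, and we determine the tangent space as in \cite[\S4]{K1}.

\begin{theo}\label{ci}
Let $d\geq2+\frac4n$ and $f=f_0g_0+\cdots+f_kg_k\in\T$, where $f_e,g_e$ are homogeneous of degrees $d_e,d-d_e\geq1$. Let $Z$ be the cycle $f_0=\cdots=f_k=0$ and $I=\langle f_0,g_0,\ldots,f_k,g_k\rangle$. Then
$$
\pn_{[Z]}(I_\sigma)=0,\qquad \TS_fV_{[Z]}=I_d.
$$
Moreover, $V_{[Z]}$ is smooth and reduced, and $Z$ deforms over it as a complete intersection.
\end{theo}

\begin{proof}
Let $A$ be the set of all tuples $(f_e,g_e)_e$ of the given degrees such that $\mu:=\sum f_eg_e$ belongs to $\T$. It is Zariski open in a vector space, and so it is connected. The entries of such a tuple have no common zero, since that would be a singular point of the hypersurface. Hence the cycles $Z$ form a flat family over $A$, and their classes are parallel. Near the given tuple, $\mu$ thus takes values in $V_{[Z]}$. The image of its differential is $I_d$, so $I_d\subset\TS_fV_{[Z]}$. Since $I_\sigma=I_d\cdot\C[x]_{\sigma-d}$, it follows from \eqref{tangent} that $\pn_{[Z]}(I_\sigma)=0$.

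We claim that $\pn_{[Z]}\neq0$. By \eqref{nonzero} and the connectedness of $A$, it is enough to check this for one tuple. Take the Fermat polynomial and $f_e=\prod_{a=0}^{d_e-1}(x_{2e}-\zeta_{2d}^{1+2a}x_{2e+1})$, which divides $x_{2e}^d+x_{2e+1}^d$. Now $Z$ is a sum of linear cycles. By Theorem \ref{periods}, the value of $\pn_{[Z]}$ at $(x_1x_3\cdots x_{n+1})^{d-2}$ is a non-zero constant times $\prod_e\sum_{a=0}^{d_e-1}\zeta_{2d}^{2a}$. This is not zero, because $0<d_e<d$.

Macaulay's theorem applies to $I$ with $\rho=\sigma$. It shows that $(G,Q)\mapsto\pn_{[Z]}(GQ)$ is a perfect pairing between $(\C[x]/I)_d$ and $(\C[x]/I)_{\sigma-d}$. By \eqref{tangent} we get $\TS_fV_{[Z]}=I_d$, and Lemma \ref{submersion} gives the remaining assertions.
\end{proof}

\section{Proof of Theorem \ref{two}}\label{sec-two}

The hypothesis on $m$ can be written as
\begin{equation}\label{ineq}
(m+1)(d-2)<\sigma-d.
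\end{equation}
In particular $\sigma>d$. Let $X=\{f=0\}$, and choose coordinates in which the ideals of $L$ and $L'$ are $I(L)=\langle x_j,\ j\in B\rangle$ and $I(L')=\langle x_j,\ j\in B'\rangle$. Then $\#(B\cup B')=n+1-m$ and $\#(B\cap B')=m+1$. Let $J$ be the Jacobian ideal of $f$ and $W=I(L)_d\cap I(L')_d$. We apply Lemma \ref{submersion} at the point $({\rm id},f)$ to
$$
\mu:{\rm GL}(n+2,\C)\times W\to\C[x]_d,\qquad(\phi,h)\mapsto h\circ\phi.
$$
The hypersurface $h\circ\phi=0$ contains $\phi^{-1}L$ and $\phi^{-1}L'$, so the germ of $\mu$ takes values in $V_{[Z]}$. The image of its differential is $J_d+W$. It is therefore enough to prove
\begin{equation}\label{goal}
\TS_fV_{[Z]}\subset J_d+W.
\end{equation}
Indeed, the lemma then shows that $V_{[Z]}$ is smooth and reduced, and a section of $\mu$ deforms $L$ and $L'$ over it. The assertion on $\check Z$ follows, since a deformation of $(X,\check Z)$ lies in $V_{[\check Z]}$, which equals $V_{[Z]}\subset\check\T$ by \eqref{same}.

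Write $f=\sum_{j\in B}x_jg_j$. Modulo $I(L)$ we have $\partial_jf\equiv g_j$ for $j\in B$ and $\partial_jf\equiv0$ for $j\notin B$. Hence the ideal attached to $L$ in Theorem \ref{ci} is $I=I(L)+J$. Likewise the one attached to $L'$ is $I'=I(L')+J$. Their sum is generated by the $n+2$ polynomials
$$
x_j\quad(j\in B\cup B'),\qquad\partial_jf\quad(j\in B\cap B'),
$$
which have no common zero because $X$ is smooth. By Macaulay's theorem and \eqref{ineq}, every $Q\in\C[x]_{\sigma-d}$ is a sum $Q_1+Q_2$ with $Q_1\in I_{\sigma-d}$ and $Q_2\in I'_{\sigma-d}$. We use this splitting as in \cite[\S2]{K2}. For $G\in\TS_fV_{[Z]}$, Theorem \ref{ci} and \eqref{tangent} give
$$
r\,\pn_{[L]}(GQ)=r\,\pn_{[L]}(GQ_2)=\pn_{[Z]}(GQ_2)=0.
$$
Thus $G\in\TS_fV_{[L]}=I_d$, and by symmetry $G\in I'_d$. We can therefore write
$$
G=H+K=H'+K',\qquad H\in I(L)_d,\quad H'\in I(L')_d,\quad K,K'\in J_d.
$$

The space $J_d$ is spanned by the products $x_l\partial_jf$. Such a product lies in $I(L)$ or in $I(L')$, unless $l\notin B\cup B'$ and $j\in B\cap B'$. Hence
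$$
K-K'=E-E'+\sum_{j\in B\cap B'}\lambda_j\,\partial_jf,
$$
where $E\in J_d\cap I(L)$, $E'\in J_d\cap I(L')$, and the $\lambda_j$ are linear forms in the coordinates of $\P^m$. If $m=-1$, the last sum is empty. Otherwise it vanishes on $\P^m$, because $K-K'=H'-H$, $E$ and $E'$ do. The restrictions to $\P^m$ of these $m+1$ derivatives have no common zero, so they form a regular sequence. Their relations are generated by the Koszul relations, whose coefficients have degree $d-1\geq2$. So all the $\lambda_j$ are zero, and $K-E=K'-E'$. Consequently
$$
G-(K-E)=H+E=H'+E'\in W,
$$
which proves \eqref{goal}. \qed

\end{document}
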